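# Best fit is asymptotically optimal for dynamic storage allocation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Memory requests arrive at Poisson rate $r$, have i.i.d. sizes, stay for exponential times, and are placed by the best-fit rule. We prove that the stationary wasted space is $o(r)$ for every size distribution with compact support in $(0,\infty)$ that is purely atomic or absolutely continuous. The proof builds on the gap-coalescence argument of Ernst, Stolyar and Wang for first fit.

## 1. The problem and the result

Items arrive as a Poisson process of rate $r$. Their sizes are i.i.d. with law $H$ and mean $M$, and their lifetimes are independent exponentials of mean 1. Each item occupies an interval of $[0,\infty)$ and is never moved. Let $R(t)$ be the right end of the rightmost item, and $V(t)$ the total size of the items present. A *hole* is a maximal vacant interval in $[0,R)$.

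**Best fit** places an arriving item at the left end of the shortest hole that can hold it, choosing the leftmost hole in case of a tie. The unused part of that hole is the *remainder*. If no hole is long enough, the item is placed at $R$, and we call this an *overflow*.

The system empties infinitely often, so it has a stationary version on $t\in\mathbb R$, which we use throughout. We have $\mathbb EV=Mr$, and the *wasted space* is $R-V$. The question is whether best fit wastes a vanishing fraction of memory as $r\to\infty$.

### Previous work

Best fit has been studied experimentally since 1961 [5, 8, 13]. Its worst case is very poor [10]; see [2] for the current worst-case theory. For the stochastic model the following is known.

- For first fit with equal sizes, the waste is $o(r)$ (Coffman, Kadota and Shepp [3]; see also Aldous [1]).
- Coffman and Leighton [4] proved that every online rule wastes $\Omega(\sqrt{r\log\log r})$. They achieved $O(\sqrt r\log^{3/4}r)$ with a specially designed rule that uses advance knowledge of the distribution.
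- Ernst, Stolyar and Wang [6] treated first fit when the sizes form a finite set or a sequence increasing to infinity. They proved that the vacant space inside $[0,Mr]$ is $o(r)$.
- For best fit, simulations by Seyed-allaei [11] with uniform integer sizes suggest that the wasted fraction vanishes. In the related problem of bin packing, however, best fit can have linear waste [7].

To my knowledge, no $o(r)$ bound has been proved for best fit with any non-degenerate $H$.

### The new result

**Theorem 1.** *Let $H$ be a probability law on $[a,1]$, with $a>0$, that is either purely atomic or absolutely continuous. Under best fit,*
$$\mathbb E[R-V]=o(r).$$
*Moreover, for every $\varepsilon>0$ there is $c>0$ such that, for all large $r$,*
$$\mathbb P\Big(\sup_{0\le t\le e^{cr}}R(t)>(M+\varepsilon)r\Big)\le e^{-cr}.$$

After rescaling, the theorem covers every bounded distribution of positive integer sizes. The atoms may also be dense, and a density needs no regularity.

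If $H$ has a density, arrivals almost surely preserve the number of holes. Balancing the effect of departures then gives $r/2+O(1)$ holes on average, which is Knuth's fifty-percent rule [8]. Theorem 1 shows that their average length tends to zero.

The theorem gives no rate of convergence. It does not cover singular continuous laws, mixtures of the two types, unbounded sizes, or sizes accumulating at $0$. For an arbitrary law on $(0,1]$, it does give $\mathbb ER\le(M+1/q)r+o(r)$ when requests are rounded up to multiples of $1/q$.

### Method

The key idea comes from [6] and has three parts.

1. A balance argument shows that room for additional large items is rarely created.
2. When only $O(1)$ holes compete, a burst of arrivals lasting time $1/r$ can dictate how a hole is refilled.
3. Refilling from the left pushes gaps to the right until they coalesce. Linear waste would therefore create room for large items at a linear rate, contradicting the first part.

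The proof in [6] is an induction along the memory, which first fit sorts by size. For best fit we order the holes by length instead. The balance argument then comes from a staircase construction related to Shor's analysis of bin packing [12] (Sections 3 and 4).

Two further difficulties arise. A travelling gap can be consumed by a small item, and with continuous sizes its length changes at each step. Sections 5 and 6 deal with these, and Section 7 carries out the coalescence.

## 2. Preliminaries

A *transition* is an arrival or a departure. The hole $[z,z+g)$ has *key* $(g,z)$. Keys are ordered lexicographically, and a real number $y$ is identified with the key $(y,-1)$. Thus an item of size $y$ takes the hole with the least key $\ge y$. Let $B_\kappa(t)$ be the number of holes with key $\ge\kappa$. Paths are right-continuous.

The *slot* of an item other than the rightmost one is the hole its departure would create, namely the item together with its adjacent holes. A transition alters or destroys at most two existing holes and at most three existing slots. There are never more holes than items.

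An event holds *overwhelmingly* if it fails with probability at most $e^{-cr}$, for some $c>0$ and all large $r$.

The sizes present at a fixed time form a Poisson process of intensity $rH$. The arrivals, as (time, size) pairs, form a Poisson process of intensity $r\,dt\otimes H$, and so do the departures. Hence, for fixed $\theta,\tau>0$, the following hold overwhelmingly.

- Throughout a fixed bounded time interval, there are at most $2r$ items and $V\le(M+\theta)r$.
- A fixed time interval of length $\tau$ contains at most $3\tau r$ transitions.
- If $H(S)\le\theta$, then at most $2\theta r$ items at a fixed time, and at most $2\theta\tau r$ arrivals in a fixed interval of length $\tau$, have size in $S$.

If a counting process $N$ has compensator $\Lambda$ in some filtration, then at any fixed time
$$\mathbb P(N\ge2\mu,\ \Lambda\le\mu)\le e^{-\mu/8},\qquad \mathbb P(N\le\mu/2,\ \Lambda\ge\mu)\le e^{-\mu/8}.\tag{C}$$
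This follows from the supermartingale $\exp(\lambda N-(e^\lambda-1)\Lambda)$ with $\lambda=\pm\log2$. It also holds for a sum of indicators, with $\Lambda$ the sum of their successive conditional probabilities.

For a time interval $I$, let $D(I)$ be the supremum of
$$\#\{\text{arrivals }(t,y):t\in J,\ y\ge\sigma(t)\}-\#\{\text{departures }(t,y):t\in J,\ y\ge\sigma(t)\}$$
over subintervals $J\subseteq I$ and nondecreasing key-valued functions $\sigma$. We need only a weak form of the discrepancy bounds in [9].

**Lemma 2.** *Fix a bounded interval $I$ and $\theta>0$. Cover $I$ by consecutive windows $W$ of length $K/r$. If the constant $K$ is large enough, then overwhelmingly $D(I)\le\sum_WD(W)\le\theta r$.*

*Proof.* The first inequality is immediate. For the second, write each size as $H^{-1}(\xi)$ with $\xi$ uniform on $[0,1]$. Cut $W\times[0,1]$ into a $q\times q$ grid, where $q=\lceil K^{1/4}\rceil$. The numbers $N_c^+$ of arrivals and $N_c^-$ of departures in a cell $c$ are Poisson with mean $\mu=K/q^2$.

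A region above a monotone curve partly covers only $O(q)$ cells. Therefore
$$D(W)\le\sum_c|N_c^+-\mu|+\sum_c|N_c^--\mu|+O(q\mu).$$
The right side has mean $O(K^{3/4})$. Each of the two sums is i.i.d. over windows and has exponential moments. There are about $|I|r/K$ windows, so Chernoff's bound finishes the proof. ∎

## 3. The staircase inequality

Fix a time $v$ and a key $\kappa$. The *staircase ending at $(v,\kappa)$* is the left-continuous nondecreasing function $\sigma$ defined as follows. Set $\sigma(v+)=\kappa$ and scan backwards in time. If an arrival at time $t$ has size $y<\sigma(t+)$, and it overflows or takes a hole with key $\ge\sigma(t+)$, set $\sigma(t)=y$. Otherwise leave $\sigma$ unchanged.

Put $X(t)=B_{\sigma(t+)}(t)$. Then $X\ge B_\kappa$ and $X(v)=B_\kappa(v)$. In a time interval $(u,u']$ with $u'\le v$, define three counts.

- $G$ counts arrivals that overflow or leave a remainder with key $\ge\kappa$.
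- $U$ counts departures of items with size $<\sigma(t)$ and slot key $\ge\sigma(t)$.
- $L$ counts departures of the rightmost item, or of an item adjacent to a hole counted by $X$.

We claim that
$$X(u')-X(u)\ \ge\ G+U-2L-D((u,u']).\tag{1}$$

When the staircase steps at time $t$, best fit implies that no hole had key in $[\sigma(t),\sigma(t+))$ just before $t$. So $X(t-)=B_{\sigma(t+)}(t-)$ at every $t$. Now consider each kind of transition.

- An arrival with $y<\sigma(t)$ leaves $X$ unchanged and is not counted by $G$.
- An arrival with $y\ge\sigma(t)$ lowers $X$ by at most one, and does not lower it if counted by $G$.
- A departure not counted by $L$ raises $X$ by one exactly when $y\ge\sigma(t)$ or it is counted by $U$. These two cases are disjoint, and otherwise $X$ is unchanged.
- A departure counted by $L$ lowers $X$ by at most one.

Summing gives (1).

Let $L^\theta(I)$ count departures in $I$ of the rightmost item, or of an item adjacent to one of the $\lceil\theta r\rceil$ holes with the largest keys. Its intensity is at most $3\theta r$ for large $r$. By (C), overwhelmingly
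$$L^\theta(I)\le6\theta r|I|.\tag{2}$$
While $X\le\theta r$, every departure counted by $L$ is counted by $L^\theta$.

**Lemma 3.** *For all $\delta,T>0$ there is $\beta>0$ such that, for any fixed interval $I$ of length $T$, the following holds overwhelmingly. For every $\kappa$ and $v\in I$ with $B_\kappa(v)\le\beta r$, the staircase ending at $(v,\kappa)$ satisfies $X\le\delta r$ and $G+U\le\delta r$ on the part of $I$ up to $v$.*

*Proof.* Cut $I$ into $n$ pieces of length at most $1/50$, and fix $\theta>0$. Overwhelmingly, no $X$ falls from at least $\theta r$ to below $\theta r/2$ within one piece. Indeed, apply (1) from the last time $X$ drops below $\theta r$. By (2) and Lemma 2, its final value is at least
$$\theta r-1-\tfrac{12}{50}\theta r-\tfrac15\theta r>\tfrac12\theta r .$$

Use this with $\theta,\theta/2,\dots,\theta2^{-n}$. If $X(v)<\theta2^{-n}r$, then $X<\theta r$ on $I$ up to $v$. By (1) and (2), $G+U\le X(v)+12\theta Tr+D(I)$. Take $\theta$ small and $\beta=\theta2^{-n-1}$. ∎

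## 4. Reduction to a critical length

**Proposition 4.** *Fix $\varepsilon\in(0,1)$. Overwhelmingly, no overflow at a time $v\in[0,1]$ has $R(v-)\ge(M+\varepsilon)r$.*

*Proof of Theorem 1 from Proposition 4.* Let $E_r$ be the exceptional event, and put $\ell=(M+\varepsilon)r+1$. The rightmost item departs at rate 1, and its departure lowers $R$ by at least $a$. In stationarity, each level is crossed upwards and downwards equally often on average. Hence
$$\mathbb P(z<R\le z+a)\le\mathbb E\,\#\{\text{overflows in }[0,1]\text{ taking }R\text{ from }\le z\text{ to }>z\}.$$

Let $N^*$ be the number of items present at some time in $[0,1]$. It is Poisson with mean $2r$. At an overflow all holes are shorter than 1, so $R\le2N^*$. Multiply the display by $z+a$ and sum over $z=\ell,\ell+a,\dots$ to get
$$\mathbb E[R;\,R>\ell]\le(1+1/a)\,\mathbb E[N^*(2N^*+1);\,E_r]=O\big(r^2\,\mathbb P(E_r)^{1/2}\big).$$

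Thus $\mathbb ER\le\ell+o(1)$, and $\mathbb P(R(0)>\ell)$ is exponentially small. If $R(0)\le\ell$, then $R$ can exceed $\ell$ later only if an integer time shift of $E_r$ occurs. Since $\varepsilon$ is arbitrary, a union bound completes the proof. ∎

For the rest of the paper, **suppose that Proposition 4 fails** for some $\varepsilon$.

Consider a sequence $r\to\infty$ and events $E_r$ with $\mathbb P(E_r)\ge e^{-o(r)}$. Write $\mathbb P^*=\mathbb P(\,\cdot\mid E_r)$, and let *whp* mean with $\mathbb P^*$-probability tending to 1. Overwhelming events hold whp. A quantity is *negligible* if, for each $\theta>0$, it is whp at most $\theta r$.

Call such a sequence a *scenario* if, for every $T$, whp
$$B_{\varepsilon/8}\ge\varepsilon r/8\quad\text{throughout }[-T,0].\tag{3}$$

**Lemma 5.** *There are a scenario and a partition of $(0,\infty)$ into a lower interval of "small" lengths and an upper interval of "large" lengths, meeting at some $s\in[\varepsilon/8,1]$, such that $1$ is large and the following hold.*

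*(a) For each small $y$ there is $\delta_y>0$ such that, for every $T$, whp $B_y\ge\delta_yr$ throughout $[-T,0]$.*

*(b) For each large $b$ and every $T$, $\sup_{[-T,0]}B_b$ is negligible. So is the number of arrivals in $[-T,0]$ that overflow or leave a remainder of length $\ge b$.*

*Proof.* Along some sequence, the exceptional events of Proposition 4 have probability $e^{-o(r)}$. We first check that they form a scenario. At the overflow time $v$ we have $B_1(v)=0$. By Lemma 3 with $\kappa=1$, both $\sup B_1$ and $G$ are negligible on $[-T,v]$.

Put $Y=V+\sum\min(g,2)$, summing over hole lengths $g$. Departures do not increase $Y$. An arrival increases $Y$ only if it is counted by $G$, and then by at most 1. Also $Y(v)=R(v)\ge(M+\varepsilon)r$. So whp $\sum\min(g,2)\ge\varepsilon r/2$ throughout $[-T,0]$. Holes shorter than $\varepsilon/8$ contribute at most $\varepsilon r/4$, and (3) follows.

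Call $b$ *large* if $B_b(0)$ is negligible in some scenario, and *small* otherwise. The large numbers form an upper interval that contains $1$ and not $\varepsilon/8$.

Choose large numbers $b_1\ge b_2\ge\cdots$ such that every large number is at least some $b_n$. From a scenario for $b_n$, take one term with $r=r_n>r_{n-1}+1$ and $\mathbb P(E_r)\ge e^{-r/n}$. Take it so far out that, with conditional probability at least $1-1/n$, (3) holds with $T=n$ and $B_{b_n}(0)\le r/n$. These terms form one scenario in which $B_b(0)$ is negligible for all large $b$. Lemma 3 gives (b).

Let $y$ be small. Suppose that for each $n$ there is $t_n\le0$ with $\mathbb P^*(B_y(t_n)\le r/n)\not\to0$. Intersect $E_r$ with this event and with the event that the bound in (3) holds on $[t_n-n,t_n]$. For arbitrarily large $r$, the intersection has probability at least $e^{-r/n}$. Choosing one such term for each $n$ and shifting $t_n$ to $0$ gives a scenario that makes $y$ large, a contradiction.

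So there is $\delta>0$ such that, for each fixed $t\le0$, whp $B_y(t)>\delta r$. Use this at integer times and apply Lemma 3 to unit intervals to obtain (a). ∎

### Conventions

Fix this scenario. An item is small or large according to its size.

We say there are *many* objects of some kind if their number is not negligible. In that case we pass to a subsequence, and to sub-events of $E_r$ with $\mathbb P^*$-probability bounded away from zero, so that the number is at least $\delta r$ for a constant $\delta>0$. This preserves every whp statement.

Families of objects at a fixed time are always selected by a fixed rule from the state at that time. Thus (C) applies to them under $\mathbb P$, and its exponential bounds give whp statements under $\mathbb P^*$.

The following operations preserve "many":

- splitting into finitely many classes and keeping a suitable one;
- *trimming*, that is, discarding items with size in a set of sufficiently small $H$-measure;
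- thinning intervals of bounded length that begin at distinct items to a disjoint family.

**Lemma 6.** *Fix $t<0$ and a large $b$. At time $t$, the number of small items with slot length $\ge b$ is negligible.*

*Proof.* Otherwise, after trimming, there are $\delta r$ such items with size at most some small $y$. Let $\tau=\min(|t|,\delta/20)$. Whp at least $\delta r/2$ of them keep their slots throughout $[t,t+\tau]$. By (C), whp at least $\delta\tau r/4$ of the original items depart in this interval with their slots unchanged.

Consider the staircase ending at $(0,b)$. By Lemma 3, $X$ and $U$ are negligible on $[t,0]$. Since $B_y\ge\delta_yr$, whp $\sigma>y$ on $(t,0]$. All the departures just found are therefore counted by $U$, a contradiction. ∎

## 5. Prescribing local moves

We first show that, for a positive fraction of the time, few holes compete with a slot that is noticeably longer than its item.

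**Lemma 7.** *Fix $t<0$ and $\zeta>0$. Suppose that at time $t$ we are given many large items, each with slot length at least its size plus $\zeta$. Then there are constants $y\le y'\le y''$, with $y$ large, $H[y,y']>0$ and $H[y',y'']>0$, and a key $\kappa<3$ determined by the state at time $t$, such that the following hold.*

*(a) Many of the given items have slot key $<\kappa$ and a size $e$ with $y''\le e+\zeta$. In the atomic case, $e=y=y'=y''$.*

*(b) Let $Q(u)$ count the holes with key in $[y,\kappa)$. For each sufficiently small $\tau>0$ there is $K\ge1$ such that, whp, $Q(u)<K$ for at least half of the times $u=t+jK/r$ in $[t,t+\tau)$.*

*Proof.* In the atomic case, trim to finitely many sizes and keep one of them.

In the continuous case, cut $[a,1]$ into intervals of length at most $\zeta$. Cut each interval of positive mass into $q$ consecutive pieces of equal mass. For large $q$, trim the top two pieces of every interval. Keep one piece containing many of the items. Let $y,y',y''$ be the right endpoints of this piece and the next two.

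In both cases the retained items have size at most $y$, so $y$ is large. By Lemma 5(b) we may assume their slots are shorter than 3. Call the half with the largest slot keys *drivers*, and let $\kappa$ be the least slot key of a driver. Then $\kappa>y$, and the other half satisfies (a).

For small $\tau$, whp at least $\delta r$ drivers keep their slots throughout $[t,t+2\tau]$, for some $\delta\in(0,1)$. Cover $[t,t+\tau)$ by windows $W=(u,v]$ of length $K/r$. Let $d_W$ count the drivers that depart in $W$ with unchanged slot.

Consider the staircase ending at $(v,\kappa)$. If $\sigma(u+)\le y$, then $X(u)\ge B_\kappa(u)+Q(u)$. Otherwise $y<\sigma\le\kappa$ on $W$, and $U\ge d_W$. In either case (1) gives
$$\min(Q(u),d_W)\le B_\kappa(v)-B_\kappa(u)+2L+D(W).\tag{4}$$

Sum (4) over the windows. The $B_\kappa$ terms telescope, and $\sup B_\kappa\le\sup B_y$ is negligible. By Lemma 3 and (2), the sum of the $L$ terms is negligible. By Lemma 2, for large $K$ the total is whp less than $\delta\tau r/10$.

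Now apply (C) within each window, and then to the sequence of windows. For large $K$, whp $d_W\ge\delta K/2$ in at least three quarters of the windows. If $Q(u)\ge K$ in more than half of the windows, the left sides of (4) would sum to at least $\delta\tau r/8$. This proves (b). ∎

Next we protect chosen holes from being filled. Fix an interval $(t,t+\tau]$ and a *cutoff* $y$. Choose some holes at time $t$, called *guards*. Give each guard a *shelter*, which is an interval of keys starting immediately above the guard's key. The shelters must be pairwise disjoint, and all guards and shelters must lie below $y$.

Call a transition in $(t,t+\tau]$ *revealed* if it is an arrival of size $<y$, or the departure of an item that was adjacent to a guard at time $t$. Let $\mathcal I$ be generated by the history up to $t$ and the revealed transitions.

**Lemma 8.** *There is an $\mathcal I$-measurable set of "safe" shelters such that, during $(t,t+\tau]$, no arrival takes a hole whose key lies in a safe shelter. Whp at most $6\tau r$ shelters are unsafe.*

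*Proof.* Process the revealed transitions in order. At a departure, strike out the guards adjacent to that item. At an arrival, strike out the least unstruck guard that could hold it, if there is one. By induction and the best-fit rule, every unstruck guard is still an intact hole.

Call a shelter safe if its guard is never struck out and no arrival has its size in the shelter. An arrival whose size lies below a safe shelter prefers the guard to any hole in the shelter. An arrival whose size lies above the shelter does not fit in such a hole. Each revealed transition spoils at most two shelters. ∎

A *block* is an interval of memory at time $t$ that begins and ends with an item and has a *designated* item strictly between these two. An arrival in $(t,t+\tau]$ is *stray* if it is large and is placed inside one of the following:

- a hole of time $t$;
- the slot, at time $t$, of a small item;
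- the remainder left by an arrival in $(t,t+\tau]$.

**Lemma 9.** *At a fixed time $t<0$, take many disjoint blocks of bounded length. Take a possibly empty set of guards whose adjacent items lie outside the blocks. Suppose that, for each $\tau$, an $\mathcal I$-measurable rule approves all but at most $6\tau r$ blocks, whp. Then the following hold for all sufficiently small $\tau>0$.*

*(a) Many approved blocks have this history in $(t,t+\tau]$: the first transition in the block is the departure of its designated item, no other departure occurs in the block, and it receives no stray arrival.*

*(b) Suppose the designated items come from Lemma 7(a), and the cutoff is the $y$ of that lemma. Then we may also require the second transition in the block to be an arrival into the vacated slot, with size in a prescribed set $\mathcal T\subseteq[y',\text{slot length}]$. The set $\mathcal T$ may depend on the block, on $\mathcal I$, and on the earlier prescribed arrivals, provided that whp $H(\mathcal T)\ge p$ throughout, for a constant $p>0$.*

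*Proof.* Suppose there are at least $\delta r$ blocks, each of length at most $C$. Enlarge the natural filtration by $\mathcal I$. By independence, the unrevealed transitions keep their usual intensities.

For small $\tau$, whp at least $\delta r/2$ approved blocks are untouched at every moment of $(t,t+\tau]$. In case (a), a *success* is the departure of the designated item of an untouched approved block. By (C), whp there are at least $\delta' r$ successes, for some $\delta'>0$.

In case (b), call a time $u=t+jK/r$ *usable* if all of the following hold:

- $Q(u)<K$, and at most $2r$ items are present;
- at least $\delta r/2$ approved blocks are untouched and have $H(\mathcal T)\ge p$;
- $(u,u+1/r]$ lies in $(t,t+\tau]$ and contains no revealed transition.

When at most $2r$ items are present, the conditional probability in the natural filtration of no transition at all in $(u,u+1/r]$ is at least $e^{-3}$. By Lemma 7(b) and (C), whp a fixed positive fraction of the times $u$ are usable. In the enlarged filtration, usability is known at time $u$.

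A usable time gives a *success* if the transitions in $(u,u+1/r]$ begin as follows.

1. Items with size in $[y,y']$ arrive until no hole has key in $[y',\kappa)$.
2. The designated item of an untouched approved block departs.
3. An item with size in that block's set $\mathcal T$ arrives.

Each arrival in step 1 lowers the total length of the holes with key in $[y,\kappa)$ by at least $a$. So at most $3K/a$ such arrivals are needed. In step 3 the vacated slot is the only hole with key in $[y',\kappa)$, so best fit chooses it.

We have prescribed a bounded number of transitions. Each has intensity at least a constant times $r$, and the total intensity is $O(r)$. The conditional probability of success is therefore bounded below. By (C), whp there are again at least $\delta'r$ successes, for some $\delta'>0$.

In both cases, follow the first $\lfloor\delta'r\rfloor$ successful blocks until their next departure. These departures have total intensity at most $\delta'rC/a$. If $\tau\le a/(4C)$, then by (C) whp fewer than $\delta'r/2$ of them occur by time $t+\tau$. So many blocks survive.

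It remains to exclude stray arrivals. Fix a large $b$. By Lemmas 5(b) and 6, a negligible number of the intervals in the definition of a stray arrival have length $\ge b$. Each meets at most one surviving block. Every other stray arrival has a size that is large and less than $b$. The $H$-measure of this set of sizes can be made arbitrarily small by the choice of $b$. So a negligible number of surviving blocks receive a stray arrival. ∎

## 6. Long holes have spread-out lengths

Put $\eta=\min(a,s)/10$, and call a hole *long* if its length is at least $s-\eta$. In the atomic case, every family of long holes is called *admissible*. In the continuous case, a family of long holes is admissible if any two of its lengths differ by at least $1/r$.

**Lemma 10.** *At some fixed time $t<0$ there is an admissible family of many long holes.*

*Proof.* The atomic case is Lemma 5(a). Let $H$ have density $f$, and suppose the lemma fails. We will show that the long holes must then inherit their endpoints from a limited initial stock, which they use up. We write $|\cdot|$ for Lebesgue measure.

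**Step 1: closings.** Let $\delta=\min(1,\delta_{s-\eta})$ and $\tau=\delta/20$. A *closing* is a departure, during some $(-j,-j+\tau]$ with $j\in\{1,\dots,T\}$, of the right neighbour of a long hole that has been intact since time $-j$.

Whp at least $\delta r/2$ long holes stay intact in each such interval. By (C), whp there are at least $T\delta\tau r/4$ closings. Fix the integer $T$ so that this number is at least $8r$.

Since the lemma fails, the following holds whp for every $\gamma>0$. The lengths less than 1 of all long holes at times $-1,\dots,-T$ lie in a union $A$ of at most $\gamma r$ cells $[i/r,(i+1)/r)$, $0\le i\le r$.

**Step 2: crowding.** Consider only items present at some time in $[-T,0]$. Call one *crowded* if more than $n_1$ of them have their left endpoint within distance 7 of its own. We claim that, for a large constant $n_1$, overwhelmingly at most $r$ items are crowded.

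The left endpoint of a crowded item lies in an interval $[7j-7,7j+14)$, $j\in\mathbb Z$, containing the left endpoints of more than $n_1$ items. These items spend total time at most $22T/a$ in the system during $[-T,0]$. So at least half of them spend time at most $\omega=44T/(an_1)$.

The number of all items with such a short stay is Poisson with mean at most $(T+2)\omega r$. Each point lies in three of the intervals, so there are at most six times that many crowded items. This proves the claim. Fix $n_1$, and put $n=2n_1+1$ and $\rho_0=\eta/n$.

**Step 3: marks.** A *mark* is the point $0$ or an endpoint of an item. It lives for a maximal time interval during which it is such a point. We consider only marks alive at some time in $[-T,0]$. Those alive at time $-T$ are *old*, and whp there are at most $4r+1$ of them.

Every other mark is born as the right end $z$ of an arriving item. If the item takes the hole $[u,u+x)$, call the mark $z^\circ=u+x$ the *parent* of $z$. Let $x^-$ be the greatest hole length less than $x$ just before the arrival, or $0$ if there is none. Put $\rho=x-x^-$. Given the past and the chosen hole, the item's size has law $H$ conditioned on $(x^-,x]$. In particular, $0\le z^\circ-z<\rho$.

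Call a size $y$ *regular* if $f(y)\le\Lambda$ and $H(I)\ge|I|/\Lambda$ for every interval $I\ni y$ with $|I|\le1$. By Lebesgue's differentiation theorem, the $H$-measure of the irregular sizes tends to $0$ as $\Lambda\to\infty$. Fix the constant $\Lambda$ so that overwhelmingly at most $r/(4n_1)$ arrivals in $[-T,0]$ are irregular.

**Step 4: unlucky arrivals.** For a deterministic union $A$ of at most $\gamma r$ cells, define $A_0=A\cup(-A)$ and
$$A_{i+1}=A_i\cup\{w:\ |A_i\cap[w-h,w+h]|>\theta h\text{ for some }h>0\}.$$
These sets are symmetric. The Hardy–Littlewood maximal inequality gives $|A_{i+1}|\le C_\theta|A_i|$, where $C_\theta$ depends only on $\theta$.

Call a regular arrival into a hole *unlucky* if both of the following hold:

- at most $n$ earlier marks lie within distance 3 of $u$;
- for one such mark $z'$ and some $i\le n$, we have $z-z'\in A_i$, although $\rho>\rho_0$ or $z^\circ-z'\notin A_{i+1}$.

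On regular sizes, the conditional density of the item's size is at most $\Lambda^2/\min(\rho,\rho_0)$. So the conditional probability that an arrival is unlucky is at most
$$n\Lambda^2|A_n|/\rho_0\ \ \text{ if }\rho>\rho_0,\qquad n(n+1)\Lambda^2\theta\ \ \text{ if }\rho\le\rho_0 .$$
Choose $\theta$, and then $\gamma$, so that both bounds are at most $1/(12Tn_1)$. By (C), the first $3Tr$ arrivals after time $-T$ include at most $r/(2n_1)$ unlucky ones, except with probability $e^{-r/(32n_1)}$.

Decrease $\gamma$ so that there are at most $e^{r/(64n_1)}$ possible sets $A$. By a union bound, the estimate holds overwhelmingly for all of them, and hence for the random set of Step 1.

Call an arrival *bad* if it overflows, is irregular, or is unlucky. By Lemma 5(b), whp there are at most $r/n_1$ bad arrivals in $[-T,0]$.

**Step 5: tracing back.** For a closing, let $[w',w)$ be its hole. Discard the closing if $w-w'\ge1$, if the departing item is crowded, or if $w$ is within distance 3 of the left end of a bad arrival. The first rule discards a negligible number of closings, and the second at most $r$. The third then discards at most $n_1$ per bad arrival. More than $5r$ closings remain.

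Take a remaining closing. At most $n$ marks lie within distance 6 of $w$. Start with the pair of marks $\{w',w\}$, whose difference lies in $A_0$.

Suppose that after $i\le n$ steps the pair has difference in $A_i$, and each member is within $i\rho_0\le\eta$ of its starting point. If they are not both old, let $z$ be the younger and $z'$ the other. The item that created $z$ has its left end within distance 3 of both $w$ and $z'$. Its arrival is not bad, so $\rho\le\rho_0$ and $z^\circ-z'\in A_{i+1}$. Replace $z$ by $z^\circ$ and continue.

The replaced marks have strictly decreasing birth times, so they are distinct. The procedure therefore stops within $n$ steps. Thus a chain of parents joins $w$ to an old mark $o$, and this chain lies in $[o-\eta,o]$. A parent is alive when its child is born. Hence $[o-\eta,o]$ contains a live mark at every time from $-T$ until the closing.

Just after the closing, the interval $(w-9\eta,w+9\eta)$ is vacant and contains $[o-\eta,o]$. So no later remaining closing leads to the same $o$. We have found more than $5r$ old marks, a contradiction. ∎

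## 7. Coalescence

**Lemma 11.** *At each fixed time $t<0$, the following are negligible in number:*

*(a) long holes followed by a small item;*

*(b) items whose slot is longer than the item by at least $s+2\eta$.*

*Proof.* In (a), the small item, unless it is the rightmost one, has slot length at least $s-\eta+a>s$. So Lemma 6 applies. It also handles the small items in (b).

Suppose there are many large items as in (b). Apply Lemma 7 with $\zeta=\eta$. Form blocks from the items and their two neighbouring items, and thin them to be disjoint. Apply Lemma 9(b) with no guards and $\mathcal T=[y',y'']$. Many arrivals then leave a remainder of length at least $s+\eta$, contradicting Lemma 5(b). ∎

Call a long hole $h$ a *$(k,m)$-hole* if there is an item $w$ to its right such that the stretch $J$ between $h$ and $w$ has these two properties:

- $J$ has length at most $ka$;
- the part of $J$ not covered by large items has measure at least $m$.

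**Lemma 12.** *For every integer $k\ge0$, every $m>3\eta$ and every fixed $t<0$, there is no admissible family of many $(k,m)$-holes at time $t$.*

*Proof.* We use induction on $k$. The case $k=0$ is empty. Let $k\ge1$, and suppose there is such a family.

Discard holes of length $\ge1$ and any hole starting at $0$. Give each remaining hole $h$ the block that runs from the item preceding $h$ through $w$. Thin the blocks to be disjoint.

By Lemma 11 we may assume that the first item of $J$ is large, and that the gap after it is shorter than $3\eta$. Since $m>3\eta$, the stretch $J$ contains a second item.

**Step 1: remove the gap after the first item.** Choose $\zeta>0$ with $m'=m-\zeta>3\eta$. Designate the second item of $J$, and let $e$ be its size. We may assume that all blocks fall in the same one of three cases:

1. The designated item is small.
2. It is large, with slot length less than $e+\zeta$.
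3. It is large, with slot length at least $e+\zeta$.

In cases 1 and 2 take the cutoff $y=1$. In case 3 apply Lemma 7, keep the items in its part (a), and use its $y$. Discard the negligibly many blocks whose long hole has length $\ge y$.

List the keys of the remaining long holes as $h_1<h_2<\cdots$. Use $h_{2i-1}$ as a guard with shelter $(h_{2i-1},h_{2i}]$. Keep only the blocks of the holes $h_{2i}$, and approve those whose shelter is safe. Apply Lemma 9(a) in cases 1 and 2, and Lemma 9(b) with $\mathcal T=[y',y'']$ in case 3.

Consider one of the many resulting blocks at the time $t'=t+\tau<0$. Its long hole is unchanged, by Lemma 8. There were no stray arrivals, so the only possible new large item in $J$ is the first item placed in the vacated slot. In case 1 this item is not large. In cases 2 and 3 it has size at most $e+\zeta$ and replaces a large item of size $e$. So the long hole is a $(k,m')$-hole.

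The gap after the first item of $J$ is now $0$ if the slot was refilled, and at least $a$ otherwise. By Lemma 11(b), the second possibility is negligible.

Thus at time $t'$ there is an admissible family of many $(k,m')$-holes for which the first item of $J$ is large and has no gap after it.

**Step 2: move the hole past the first item.** Select such a family from the state at time $t'$, with lengths less than 1 and disjoint blocks as before. Designate the first item of $J$. If this item has size $e$ and the long hole is $[z,z+g)$, then the slot is $[z,z+g+e)$. We will refill the slot so that the remainder is a long hole whose key lies in a safe shelter.

*Atomic case.* Apply Lemma 7 with $\zeta=\eta$, and discard holes of length $\ge y$. Choose guards and approvals as in Step 1, except that the shelter containing $h_{2i}=(g,z)$ now extends up to and includes $(g,z+e)$. The shelters remain disjoint because the blocks are disjoint. Apply Lemma 9(b) with $\mathcal T=\{e\}$. The remainder has key $(g,z+e)$, as required.

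*Continuous case.* Suppose the family has at least $\delta r$ members. By Lebesgue's density theorem, we can choose $\lambda>0$, and then $\zeta>0$ with $1/\zeta$ an integer, such that
$$|\{x\in[e,e+\zeta]:f(x)<\lambda\}|\le\delta\zeta/100\tag{5}$$
for all $e$ outside a set of $H$-measure $\delta/4$. Trimming leaves at least $\delta r/2$ blocks whose designated item satisfies (5). Some interval of length $\zeta$ contains the lengths of at least $\delta\zeta r/2$ of their long holes.

Among these, take the $\lfloor\delta\zeta r/6\rfloor$ shortest as guards, and keep the blocks of the $\lfloor\delta\zeta r/6\rfloor$ longest. For a guard of length $g_i$, let the shelter consist of the keys above its own that have length less than $g_i+1/r$.

By admissibility the shelters are disjoint. Also, every kept length $g$ and every length $g'$ in a shelter satisfy
$$\zeta'\le g-g'\le\zeta,\qquad\text{where }\zeta'=\delta\zeta/7 .$$

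Apply Lemma 7 with $\zeta'$ to the designated items of the kept blocks, and discard holes of length $\ge y$. Some remain, so all guards and shelters lie below $y$. Approve every block, and put
$$\mathcal T=\{e+g-g':\ g'\in(g_i,g_i+1/r)\text{ for a safe shelter }i\text{ not yet used}\}.$$
Here a shelter is *used* once an earlier prescribed arrival has left its remainder in it.

We have $\mathcal T\subseteq[e+\zeta',e+\zeta]$ and $\mathcal T\subseteq[y',e+g]$. Whp at most $9\tau r$ shelters are unsafe or used. For small $\tau$ this gives $|\mathcal T|\ge\delta\zeta/7$, and then (5) gives $H(\mathcal T)\ge\lambda\delta\zeta/8$. So Lemma 9(b) applies. The remainders are long and lie in distinct safe shelters. Keeping every second one, in order of length, gives an admissible family.

**Step 3: conclusion.** In both cases, Lemmas 8 and 9 show that the remainder stays intact until the end of the move, at a fixed time $t''<0$. Its right end is the former right end of the designated item. The stretch from it to $w$ is therefore $J$ with the first item removed, and has length at most $(k-1)a$.

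The removed item was large, and the block received no stray arrival. So the part of the new stretch not covered by large items still has measure at least $m'$. We have an admissible family of many $(k-1,m')$-holes at time $t''$, contradicting the induction hypothesis. ∎

*Proof of Proposition 4.* By Lemma 10, at some fixed $t<0$ there is an admissible family of at least $\delta r$ long holes. List them from left to right. For each one except the last, let $J$ run from its right end to the right end of the next one.

These stretches are disjoint, and whp there are at most $2r$ items. So at least half of the stretches contain at most $5/\delta$ items. By Lemma 5(b), a negligible number contain a hole of length $\ge1$. Hence many have length at most $ka$, for a constant $k$.

Each stretch contains a long hole, of length at least $9\eta$, and is followed by an item. We thus have an admissible family of many $(k,9\eta)$-holes, contradicting Lemma 12. This proves Proposition 4, and with it Theorem 1. ∎

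## References

1. D. Aldous, Some interesting processes arising as heavy traffic limits in an M/M/∞ storage process. *Stochastic Process. Appl.* 22 (1986), 291–313.
2. M. A. Bender, A. Conway, M. Farach-Colton, H. Komlós, W. Kuszmaul and N. Wein, Tight bounds for memory allocation with and without request fragmentation. arXiv:2608.28462.
3. E. G. Coffman, T. T. Kadota and L. A. Shepp, A stochastic model of fragmentation in dynamic storage allocation. *SIAM J. Comput.* 14 (1985), 416–425.
4. E. G. Coffman and F. T. Leighton, A provably efficient algorithm for dynamic storage allocation. *J. Comput. System Sci.* 38 (1989), 2–35.
5. G. O. Collins, Experience in automatic storage allocation. *Comm. ACM* 4 (1961).
6. P. A. Ernst, A. L. Stolyar and J. Wang, Asymptotic optimality of dynamic first-fit packing on the half-axis. arXiv:2404.03797, version of September 2026.
7. C. Kenyon and M. Mitzenmacher, Linear waste of best fit bin packing on skewed distributions. *Random Structures Algorithms* 20 (2002), 441–464.
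8. D. E. Knuth, *The Art of Computer Programming*, Vol. 1, §2.5. Addison-Wesley, 1968.
9. T. Leighton and P. Shor, Tight bounds for minimax grid matching with applications to the average case analysis of algorithms. *Combinatorica* 9 (1989), 161–187.
10. J. M. Robson, Worst case fragmentation of first fit and best fit storage allocation strategies. *Comput. J.* 20 (1977), 242–244.
11. H. Seyed-allaei, Finite size scaling approach to dynamic storage allocation problem. arXiv:cond-mat/0307058.
12. P. W. Shor, The average-case analysis of some on-line algorithms for bin packing. *Combinatorica* 6 (1986), 179–200.
13. J. E. Shore, On the external storage fragmentation produced by first-fit and best-fit allocation strategies. *Comm. ACM* 18 (1975), 433–440.
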